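# A short proof that radial solutions of the 3D energy-critical wave equation have at most one bubble

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Shen proved that the soliton resolution of a radial solution of $u_{tt}-\Delta u=u^5$ on $\mathbb R^3$ contains at most one bubble, both at infinite time and at a type II blow-up. We give a short proof. Like Shen's, it starts from the soliton resolution theorem of Duyckaerts, Kenig and Merle. The rest is elementary and local: integration along characteristics, the Hardy–Littlewood maximal inequality, two applications of Gronwall's lemma, and Pohozaev's identity for an ODE.

## 1. Introduction

We consider real radial solutions of

$$u_{tt}-\Delta u=u^5,\qquad x\in\mathbb R^3, \tag{1}$$

with $\vec u=(u,u_t)$ continuous in time with values in $\mathcal H=\dot H^1\times L^2$. Let $T_+$ be the maximal forward time of existence. Put $d(t)=T_+-t$ if $T_+<\infty$, and $d(t)=t$ if $T_+=\infty$. The ground states are

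$$W_\lambda(r)=\lambda^{-1/2}W(r/\lambda),\qquad W(r)=(1+r^2/3)^{-1/2},\qquad r=|x|.$$

(The function called $W$ in [8] is our $W_{1/3}$.) The only result about (1) that we use is the following.

**Theorem A** (Duyckaerts–Kenig–Merle [3, Theorem 1]). *Let $u$ be a radial solution of (1). Either $T_+<\infty$ and $\|\vec u(t)\|_{\mathcal H}\to\infty$ as $t\to T_+$ (type I blow-up), or there are a finite-energy radial free wave $u_L$, an integer $J\ge0$, signs $\iota_j$ and positive functions $\lambda_j$ such that, as $t\to T_+$,*

$$\Big\|\vec u(t)-\vec u_L(t)-\sum_{j=1}^J\iota_j(W_{\lambda_j(t)},0)\Big\|_{\mathcal H}\to0,\qquad \lambda_1(t)\ll\dots\ll\lambda_J(t)\ll d(t). \tag{2}$$

*In the second case, $J\geq1$ if $T_+<\infty$.*

Here $\ll$ means that the ratio tends to zero. For $T_+<\infty$, [3] has a fixed element of $\mathcal H$ in place of $\vec u_L(t)$. We take $u_L$ to be the free wave with those data at time $T_+$.

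Theorem A leaves the number of bubbles open, and its authors expected every value of $J$ to occur. Shen showed that this is not so.

**Theorem 1** (Shen [8, Theorem 1.2]). *In (2), one always has $J\le1$. Thus every radial solution of (1) does exactly one of the following:*

1. *it is global and scatters, that is, $T_+=\infty$ and (2) holds with $J=0$;*
2. *it is global and (2) holds with $J=1$;*
3. *it has a type I blow-up;*
4. *it blows up in finite time and (2) holds with $J=1$.*

### Previous work

One-bubble solutions were constructed by Krieger, Schlag and Tataru [6] in finite time and by Donninger and Krieger [2] in infinite time. Jendrej [4] excluded two bubbles of opposite signs when there is no radiation. Kim [5] has proved an analogue of Theorem 1 for heat flows. Chen, Holmer and S. Shen [1] construct nonradial concentric two-bubble solutions of (1).

To my knowledge, [8] contains the only previous proof of Theorem 1. Besides Theorem A, that proof uses:

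- nonlinear radiation fields and a family of refined Strichartz estimates [8, §2];
- a quantitative soliton resolution theorem imported from an earlier paper [8, Proposition 3.1];
- a singular solution of the linearized elliptic equation [8, §4];
- three successive bootstrap arguments in thin channels [8, §5].

### What is new

We prove Theorem 1 in full without any of these four ingredients. They are replaced by one local statement, which does not mention bubbles. For functions of $r$, let

$$X=H^1(\tfrac12,1)\times L^2(\tfrac12,1).$$

**Proposition 2.** *For every $A\ge1$ there is $b_0\in(0,\frac14]$ with the following property. Let $0<b\le b_0$, and let $u$ be a radial solution of (1) on $[-5,5]$ such that*

$$\|\vec u(t)\|_{\mathcal H}\le A,\qquad \|\vec u(t)-(b,0)\|_X\le b^2\qquad\text{for }|t|\le5. \tag{3}$$

*Then there is $\tau\in(-1,1)$ such that $|u(\tau,r)|\le3b$ for all $0<r\le1$.*

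Near its centre, the largest bubble in (2) looks after rescaling like a small nonzero constant. By Proposition 2, there are then times at which no smaller bubble lies inside it. The argument is the same for all $J\geq 2$, all signs, and finite or infinite $T_+$.

To prove the proposition, we show that for a well-chosen $\tau$ the solution is almost independent of time in the region $|t-\tau|\le r\le1$. Its time average therefore almost solves the stationary equation. The Pohozaev quantity of a finite-energy stationary solution vanishes, whereas that of $b+a/r$ (a constant plus the tail of a small bubble) is $-ab$ to leading order.

Several ideas here have earlier sources. Working outside a light cone comes from the channel of energy method [3]. Selecting a time by the maximal inequality comes from Shen [8], who applies it to radiation fields. Excluding bubble towers by Pohozaev's identity is classical for elliptic equations, following Schoen; see Li [7].

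### Conventions

For radial functions we normalize $\|(f,h)\|_{\mathcal H}^2=\int_0^\infty(f_r^2+h^2)\,r^2dr$. The Cauchy–Schwarz and Hardy inequalities give

$$rf(r)^2\le\|(f,0)\|_{\mathcal H}^2,\qquad \int_0^\infty f^2\,dr\le4\|(f,0)\|_{\mathcal H}^2. \tag{4}$$

In particular, a solution $u(t,r)$ is continuous and locally $H^1$ in the region $r>0$. No further regularity is needed.

We use Gronwall's lemma in the following form. Let $k,y\ge0$, with $k$ and $ky$ locally integrable on $(0,R]$. If $y(r)\le c+\int_r^Rky$ almost everywhere, then $c+\int_r^Rky\le c\exp\int_r^Rk$.

## 2. An ODE lemma

The radial stationary equation is $(rw)''=-rw^5$. The lemma concerns approximate solutions of its integrated form.

**Lemma 3.** *Let $K>0$, $0<b\le\frac14$ and $\varepsilon=e^{-K}/60$. Let $w$ be locally absolutely continuous on $(0,1]$, and put*

$$f(r)=rw(r),\qquad p(r)=b+\int_r^1\rho\,w(\rho)^5\,d\rho. \tag{5}$$

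*Suppose that*

$$\sup_{0<r\le1} rw^2<\infty,\qquad\int_0^1rw^4\,dr\le K,\qquad |w(1)|<2b,\qquad |f'-p|\le\varepsilon b\ \text{ a.e.}$$

*Then $|w|<2b$ on $(0,1]$.*

*Proof.* Consider the Pohozaev quantity

$$P=rp^2-fp+\frac{f^6}{3r^3}=rp(p-w)+\frac{r^3w^6}{3}.$$

Since $p'=-f^5/r^4=-w^4f$, differentiation gives

$$P'=(f'-p)(2rw^4f-p). \tag{6}$$

As $r\to0$, dominated convergence gives

$$r^{1/2}|p(r)|\le br^{1/2}+\Big(\sup_\rho\rho^{1/2}|w(\rho)|\Big)\int_r^1(r/\rho)^{1/2}\,\rho w^4\,d\rho\to0 .$$

Since $\int_0^1(r^{1/2}w)^4\,dr/r<\infty$, we also have $r^{1/2}w\to0$ along some sequence $r_k\to0$. Hence $P(r_k)\to0$.

Suppose the conclusion fails, and let $R$ be the largest radius with $|w(R)|=2b$. Then $|w|\le2b$ on $[R,1]$, so $|p(R)-b|\le16b^5\le b/16$. Both $|p(R)|$ and $|p(R)-w(R)|$ are therefore at least $15b/16$, and

$$|P(R)|\ge R\Big(\big(\tfrac{15}{16}\big)^2b^2-\tfrac{64}3b^6\Big)\ge\tfrac12b^2R. \tag{7}$$

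For $0<r<R$, the equation $p'=-w^4f$ and Fubini's theorem give

$$\int_r^R|p|\,d\rho\le2bR+\int_r^R\rho w^4|f|\,d\rho. \tag{8}$$

Since $|f(R)|=2bR$ and $|f'|\le|p|+b$, it follows that

$$|f(r)|\le Y(r):=5bR+\int_r^R\rho w^4|f|\,d\rho.$$

Gronwall's lemma gives $Y(r)\le5e^KbR$. By (6) and (8),

$$|P(R)-P(r)|\le\varepsilon b\int_r^R\big(2\rho w^4|f|+|p|\big)\,d\rho\le3\varepsilon b\,Y(r)\le\tfrac14b^2R.$$

Taking $r=r_k\to0$ contradicts (7). ∎

## 3. Proof of Proposition 2

In this section, implicit constants depend only on $A$.

**Step 1: integration along characteristics.** The function $v=ru$ solves $v_{tt}-v_{rr}=ru^5$ in distributions for $r>0$. So $Z_\pm=v_r\pm v_t$ satisfy

$$(\partial_r\mp\partial_t)Z_\pm=-ru^5.$$

Hence there are locally integrable functions $g_\pm$ of one variable such that, almost everywhere in $(-4,4)\times(0,1)$,

$$Z_\pm(t,r)=b+g_\pm(t\pm r)+\int_r^1\rho\,u^5\big(t\pm(r-\rho),\rho\big)\,d\rho. \tag{9}$$

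Indeed, the difference between $Z_\pm$ and the integral is annihilated by $\partial_r\mp\partial_t$.

Consider the strip $|t|<4$, $\frac12\le r\le1$. By (3), we have $|u-b|\lesssim b^2$ there, so the integral in (9) is $O(b^5)$. Also by (3), the function $Z_\pm-b=(u-b)+r(u_r\pm u_t)$ has $L^1$ norm $O(b^2)$ on the strip. For each such $r$, the values $t\pm r$ cover $(-3,3)$. Therefore

$$g:=(|g_+|+|g_-|)\mathbf 1_{(-3,3)}\qquad\text{satisfies}\qquad\|g\|_{L^1(\mathbb R)}\lesssim b^2. \tag{10}$$

**Step 2: choice of the time.** For $|\tau|<1$ and $0<r\le1$, let

$$U_\tau(r)=\max_{|t-\tau|\le r}|u(t,r)|.$$

The maximum of a function on an interval is at most its mean plus its total variation. So, for almost every $r$,

$$U_\tau(r)^4\le\int_{\tau-r}^{\tau+r}\Big(\frac{u^4}{2r}+4|u|^3|u_t|\Big)dt.$$

By Fubini's theorem, (4) and Cauchy–Schwarz,

$$\begin{aligned}\int_{-1}^1\!\int_0^1rU_\tau^4\,dr\,d\tau&\le\int_{-2}^2\!\int_0^1\big(ru^4+8r^2|u|^3|u_t|\big)\,dr\,dt\\&\le A^2\int_{-2}^2\!\int_0^1\big(u^2+8|u|\,|ru_t|\big)\,dr\,dt\le80A^4.\end{aligned}$$

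Put $K=160A^4$, and consider the conditions

$$\int_0^1rU_\tau^4\,dr\le K,\qquad\sup_{r>0}\frac1{2r}\int_{\tau-2r}^{\tau+2r}g\lesssim b^2. \tag{11}$$

By Chebyshev's inequality, the first fails on a set of $\tau$ of measure at most $\frac12$. By (10) and the weak $(1,1)$ maximal inequality, the same is true of the second, for a suitable implicit constant. Fix $\tau\in(-1,1)$ satisfying both. Translate time so that $\tau=0$, and write $U=U_\tau$.

**Step 3: the solution is almost static for $|t|\le r$.** Let

$$w(r)=\frac1{2r}\int_{-r}^ru(t,r)\,dt,$$

and define $f$ and $p$ by (5). Note that $|w|\le U\le Ar^{-1/2}$. We measure all errors by the single function

$$D(r)=\frac1{2r}\int_{-r}^r\Big(|Z_+(t,r)-p(r)|+|Z_-(t,r)-p(r)|\Big)dt,$$

which is locally integrable on $(0,1]$.

Since $2ru_t=Z_+-Z_-$, we have for almost every $r$

$$\max_{|t|\le r}|u(t,r)-w(r)|\le\int_{-r}^r|u_t|\,dt\le D(r). \tag{12}$$

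Next, $f(r)=\frac12\int_{-1}^1v(rs,r)\,ds$. Thus $f$ is locally absolutely continuous on $(0,1]$, with

$$f'(r)=\frac12\int_{-1}^1\Big(\frac{1+s}2Z_++\frac{1-s}2Z_-\Big)(rs,r)\,ds.$$

It follows that

$$|f'-p|\le D\quad\text{a.e.} \tag{13}$$

If $|t|\le r\le\rho$, then $|t\pm(r-\rho)|\le\rho$. We may therefore subtract $p(r)$ from (9) and use (12) under the integral. For almost every $(t,r)$ with $|t|\le r<1$, this gives

$$|Z_\pm(t,r)-p(r)|\le g(t\pm r)+5\int_r^1\rho\,U^4D\,d\rho.$$

Adding the two inequalities and averaging in $t$, we obtain

$$D(r)\le\frac1{2r}\int_{-2r}^{2r}g+10\int_r^1\rho\,U^4D\,d\rho .$$

By (11) and Gronwall's lemma,

$$D\lesssim b^2\quad\text{a.e. on }(0,1). \tag{14}$$

**Step 4: conclusion.** We have $rw^2\le A^2$ and $\int_0^1rw^4\,dr\le K$. Step 1 gives $|w(1)-b|\lesssim b^2$, and (13) and (14) give $|f'-p|\lesssim b^2$. If $b_0$ is small in terms of $A$, Lemma 3 applies, so $|w|<2b$ on $(0,1]$. By (12) and (14),

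$$|u(0,r)|\le2b+O(b^2)\le3b$$

for almost every $r\in(0,1]$, and hence for every such $r$ by continuity. ∎

## 4. Proof of Theorem 1

Assume (2). We first record two consequences. The free wave satisfies

$$\int_{|x|<d(t)/2}\Big(|\nabla_{t,x}u_L|^2+\frac{u_L^2}{|x|^2}\Big)dx\to0\qquad\text{as }t\to T_+. \tag{15}$$

If $T_+<\infty$, this follows from Hardy's inequality, because $\vec u_L(t)$ converges in $\mathcal H$ and the ball shrinks to a point. If $T_+=\infty$, it follows from the strong Huygens principle for data in $C_c^\infty$. It extends to all data by density, using conservation of the free energy and Hardy's inequality.

From (2) and (15) we get

$$\|u_t(t)\|_{L^2(|x|<d(t)/2)}\to0. \tag{16}$$

Let $S_\nu(f,h)=(\nu^{1/2}f(\nu\,\cdot),\nu^{3/2}h(\nu\,\cdot))$, which is an isometry of $\mathcal H$. Whenever $t_n\to T_+$ and $0<\nu_n\ll d(t_n)$, (2) and (15) also give

$$\Big\|S_{\nu_n}\vec u(t_n)-\sum_{j=1}^J\iota_j\big(W_{\lambda_j(t_n)/\nu_n},0\big)\Big\|_X\to0. \tag{17}$$

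Note that $W_\theta=(\theta+r^2/(3\theta))^{-1/2}$ tends to $0$ in $H^1(\frac12,1)$ as $\theta\to0$ or $\theta\to\infty$.

Now suppose that $J\ge2$. Replacing $u$ by $-u$ if necessary, assume $\iota_J=1$. Fix any sequence $t_n\to T_+$, and let

$$\mu_n=\lambda_J(t_n),\qquad I_n=[t_n-\mu_n,t_n+\mu_n].$$

Since $\mu_n\ll d(t_n)$, the solution is defined on $I_n$ for large $n$, and $d(t)/d(t_n)\to1$ uniformly on $I_n$.

**Step 1: the largest scale is almost constant on $I_n$.** Take any $t_n'\in I_n$, and put $\mu_n'=\lambda_J(t_n')$. We claim that $\mu'_n/\mu_n\to1$.

Let $m_n=\max(\mu_n,\mu_n')$, so that $m_n\ll d(t_n)$. Apply (17) with scale $m_n$ at the times $t_n$ and $t_n'$. The terms with $j<J$ tend to zero. Using (16), we get

$$\begin{aligned}\|W_{\mu_n/m_n}-W_{\mu'_n/m_n}\|_{L^2(\frac12,1)}&\le\frac C{m_n}\|u(t_n)-u(t_n')\|_{L^2(|x|<m_n)}+o(1)\\&\le C\sup_{t\in I_n}\|u_t(t)\|_{L^2(|x|<m_n)}+o(1)\to0 .\end{aligned}$$

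One of the two scales on the left equals $1$, and the other lies in $(0,1]$. With $W_0=0$, the map $\theta\mapsto W_\theta$ is continuous and injective from $[0,1]$ to $L^2(\frac12,1)$. So the other scale tends to $1$, which proves the claim.

**Step 2: application of Proposition 2.** By (2), there is $A\ge1$ with $\|\vec u(t)\|_{\mathcal H}\le A$ near $T_+$. Let $b=b_0(A)$ and $\nu_n=b^2\mu_n$, and consider the solutions

$$u_n(s,r)=\nu_n^{1/2}u(t_n+\nu_ns,\nu_nr),\qquad|s|\le5.$$

The times $t_n+\nu_ns$ lie in $I_n$, since $5b^2<1$. Step 1 and (17) hold for arbitrary sequences of such times, so

$$\sup_{|s|\le5}\|\vec u_n(s)-(W_{b^{-2}},0)\|_X\to0.$$

Moreover $W_{b^{-2}}(r)=b(1+b^4r^2/3)^{-1/2}$, so $\|(W_{b^{-2}}-b,0)\|_X\le b^5<b^2$. Thus $u_n$ satisfies (3) for large $n$. Proposition 2 gives times $t_n'\in I_n$ with

$$|u(t_n',r)|\le3b\,\nu_n^{-1/2}\qquad\text{for }0<r\le\nu_n. \tag{18}$$

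**Step 3: contradiction.** Let $\ell_n=\lambda_1(t_n')$. Since $J\ge2$, (2) and Step 1 give $\ell_n/\nu_n\to0$. By (18),

$$\ell_n^{1/2}u(t_n',\ell_nr)\to0\qquad\text{uniformly for }\tfrac12<r<1.$$

But by (17), the same functions converge to $\iota_1W\ne0$ in $H^1(\frac12,1)$. This contradiction shows that $J\le1$.

By Theorem A, one of the four alternatives in Theorem 1 therefore holds. They are mutually exclusive. Indeed, (2) implies that $\|\vec u(t)\|_{\mathcal H}$ stays bounded, which excludes type I blow-up. If (2) held with both $J=0$ and $J=1$, then (17) with $\nu_n=\lambda_1(t_n)$ would give $W=0$. ∎
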